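\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\title{Non-Existence of Extended Perfect Sum-Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of extended perfect codes in the sum-rank metric. These are the codes of minimum distance four that become perfect when one row is deleted or, equivalently, that meet the Projective Sphere-Packing bound. For blocks with a single row they include the extended binary Hamming codes and the codes of hyperovals. We prove that for blocks of size $n\times m$ with $2\le n\le m$ they never exist, whatever the field and the number of blocks, and without any linearity assumption. The main tool is an eigenvalue condition of Lloyd type, which forces all singular blocks of a dual word to have the same rank. It leaves two infinite families of parameters, which we exclude by counting codewords of weight four. We also derive a consequence for the length of MSRD codes, and an explicit bound on the length of extended perfect codes of larger distance.
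\end{abstract}

\section{Introduction}

One of the first questions to ask about a metric in coding theory is which codes meet its packing bounds. For the Hamming metric over a finite field, the parameters of \emph{perfect codes} were determined by Tiet\"av\"ainen and by Zinoviev and Leontiev~\cite{Tie,ZL}. When the minimum distance is even, the corresponding objects are the \emph{extended perfect codes}, which become perfect after one coordinate is deleted. They are instances of the codes meeting a code--anticode bound~\cite{AAK}. The familiar examples of distance four are the extended binary Hamming codes and the codes of length $Q+2$ over $\F_Q$, for $Q$ even, that come from hyperovals. Whether others exist was settled only recently: Bespalov~\cite{Bes} treated the alphabet sizes $3$ and $4$, and Vorob'ev~\cite{Vor} treated all prime powers.

In the \emph{sum-rank metric} a word is a tuple of $t$ matrices, called blocks, and its weight is the sum of their ranks. Blocks with one row give the Hamming metric. Perfect sum-rank-metric codes are studied in~\cite{MP,DRZ,SWS}. For distance four, Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR} obtained the \emph{Projective Sphere-Packing bound} by deleting one row and packing balls of radius one. The codes that meet it are the extended perfect codes of this metric.

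For blocks with two or more rows, infinitely many parameter sets satisfy the divisibility condition for equality in this bound; see Remark~\ref{rem:adm}. Individual parameter sets can be tested with the linear programming bound of~\cite{AGKP}, but to our knowledge it was not known whether equality can ever occur.

In this paper we solve the existence problem for blocks of equal size $n\times m$, where $n\le m$ as usual. We show that no extended perfect code exists when $n\ge2$ (Theorem~\ref{thm:main}). Together with~\cite{Vor}, this determines the parameters of all extended perfect codes of distance four with equal blocks.

Our starting point is the eigenvalue method of Lloyd and Delsarte~\cite{Llo,Del}, which is applied to perfect sum-rank-metric codes in~\cite{SWS}. An extended perfect code tiles the space in many ways, one for each row that can be deleted, and the resulting eigenvalue equations depend on the block in which that row lies. Imposing all of them at once leaves very few possible dual words. Divisibility then rules out all parameters apart from two infinite families. One of these is excluded by a congruence. The other is excluded by comparing two moments of an integer statistic at the words far from the code, a technique also used for the Lee metric in~\cite{CHL}. All proofs are self-contained.

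The problem remains open for blocks of different sizes. For even distance at least six we obtain only an upper bound on the number of blocks.

\paragraph{Outline.}
Section~\ref{sec:prelim} contains the definitions and the statement of the main theorem. Section~\ref{sec: spectrum} describes the spectrum of an extended perfect code. In Section~\ref{sec:arith} we reduce the problem to two families of parameters, and in Section~\ref{sec:families} we exclude them. Section~\ref{sec:app} deals with MSRD codes and with larger distances.

\section{Extended Perfect Sum-Rank-Metric Codes}\label{sec:prelim}

We fix a prime power $q$ and positive integers $t$ and $n\le m$, and we write
\[
Q=q^m,\qquad [k]=\frac{q^k-1}{q-1}\quad(k\ge0).
\]

\begin{definition}
Let $\X=(\F_q^{n\times m})^t$. The \textbf{sum-rank}, or \textbf{weight}, of $x=(x_1,\dots,x_t)\in\X$ is $\srk(x)=\sum_i\rk(x_i)$. The \textbf{distance} between $x$ and $x'$ is $\srk(x-x')$. A \textbf{code} is any subset $\mC\subseteq\X$ with $|\mC|\ge2$, and $d(\mC)$ is the least distance between two of its elements. We let $B_e$ be the set of words of weight at most $e$.
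\end{definition}

\begin{definition}
A \textbf{support} is a tuple $U=(U_1,\dots,U_t)$ of subspaces of $\F_q^n$, and $\dim U=\sum_i\dim U_i$. Sums, intersections and inclusions of supports are taken componentwise. The support $\supp(x)$ of $x\in\X$ is the tuple of the column spaces of its blocks, and
\[
\X(U)=\{x\in\X : \supp(x)\subseteq U\}.
\]
A support of dimension one is a \textbf{point}. A support of dimension two or three with a single nonzero component is a \textbf{line} or a \textbf{plane}, respectively, and we say that it lies in the corresponding block.
\end{definition}

There are $t[n]$ points. The subspace $\X(U)$ has $Q^{\dim U}$ elements, all of weight at most $\dim U$.

Let $p$ be a point in block $j$. After a change of basis in that block, the quotient map $\X\to\X/\X(p)$ deletes one row. It lowers the weight of $x$ by one if $p\subseteq\supp(x)$, and preserves the weight otherwise. The number of points of the quotient is
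\[
N=(t-1)[n]+[n-1]=t[n]-q^{n-1}.
\]
The preimage of the ball of radius one in the quotient is $A_p=B_1+\X(p)$. Hence
\[
|A_p|=Q\bigl(1+(Q-1)N\bigr),
\]
which does not depend on $p$.

\subsection{Known Bounds and the Main Result}

Two elements of $A_p$ are at distance at most three, and so are two elements of $\X(U)$ when $\dim U=3$. The translates of either set by the words of a code of distance at least four are therefore pairwise disjoint. This gives two bounds.

\begin{theorem}[see~\cite{BGR}]\label{thm:known}
Let $\mC\subseteq\X$ be a code with $d(\mC)\ge4$. The following hold.
\begin{center}
\begin{tabular}{ll}
\textbf{Singleton bound:} & $|\mC|\le |\X|/Q^3$,\\[3mm]
\textbf{Projective Sphere-Packing bound:} & $|\mC|\le \dfrac{|\X|}{Q\bigl(1+(Q-1)N\bigr)}$.
\end{tabular}
\end{center}
\end{theorem}

\begin{definition}
A code $\mC$ with $d(\mC)\ge4$ is \textbf{extended perfect} if it meets the Projective Sphere-Packing bound with equality.
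\end{definition}

Equality means that the image of $\mC$ in $\X/\X(p)$ is a perfect code of radius one. If this holds for one point $p$, then it holds for all of them. Thus an extended perfect code satisfies
\begin{equation}\label{eq:tiling}
\X=\bigsqcup_{c\in\mC}(c+A_p)\qquad\text{for every point }p.
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2\le n\le m$. For every prime power $q$ and every $t\ge1$, the space $(\F_q^{n\times m})^t$ contains no extended perfect code.
\end{theorem}

We first record the divisibility condition.

\begin{lemma}\label{lem:r}
Let $n\ge2$ and let $\mC\subseteq\X$ be extended perfect. There is an integer $r\ge2$ such that $|\mC|=|\X|/Q^{r+1}$ and
\begin{equation}\label{eq:length}
t[n]=q^{n-1}+1+Q+\dots+Q^{r-1}.
\end{equation}
In particular, $t\ge2$.
\end{lemma}

\begin{proof}
The number $V=1+(Q-1)N$ divides $|\X|$, so it is a power of the characteristic. Since $Q-1$ divides $V-1$, we have $V=Q^r$ for an integer $r$. Thus $N=1+Q+\dots+Q^{r-1}$, which is~\eqref{eq:length}. The Singleton bound gives $r\ge2$. Finally, $t[n]>Q\ge q^n>[n]$.
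\end{proof}

\begin{remark}\label{rem:adm}
Equation~\eqref{eq:length} has an integer solution $t$ for infinitely many $r$ in many cases. If $n\mid m$, it has one whenever $r\equiv-q^{n-1}\pmod{[n]}$. If $m\equiv1\pmod n$, it has one whenever $r\equiv-1\pmod n$.
\end{remark}

\begin{notation}
In Sections~\ref{sec: spectrum}--\ref{sec:families} we assume that $n\ge2$ and that $\mC\subseteq\X$ is extended perfect. We take $r$ as in Lemma~\ref{lem:r} and put
\[
M=\frac{N-1}{Q}=1+Q+\dots+Q^{r-2}.
\]
\end{notation}

\section{The Spectrum of an Extended Perfect Code}\label{sec: spectrum}

Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of $\X$ are the functions
\[
\chi_y(x)=\psi\Bigl(\sum_i\operatorname{tr}(y_i^{\top}x_i)\Bigr),\qquad y\in\X.
\]
They are the common eigenvectors of all Cayley graphs on $\X$. For $A\subseteq\X$ we write $\widehat A(y)=\sum_{x\in A}\chi_y(x)$ for the eigenvalue with connecting set $A$.

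The \textbf{kernel} of $y$ is the support $K(y)$ with components $K_i(y)=\{v\in\F_q^n : v^{\top}y_i=0\}$, and we put $\kappa_i(y)=\dim K_i(y)$. The character $\chi_y$ is trivial on $\X(U)$ if and only if $U\subseteq K(y)$. Orthogonality of characters therefore gives
\begin{equation}\label{eq:poisson}
|\mC\cap(x+\X(U))|=\frac{Q^{\dim U}}{|\X|}\sum_{y\,:\,U\subseteq K(y)}\widehat{\mC}(y)\,\overline{\chi_y(x)}
\end{equation}
for every support $U$ and every $x\in\X$.

\begin{definition}
The \textbf{spectrum} of $\mC$ is $\mS=\{y\in\X : y\ne0,\ \widehat{\mC}(y)\ne0\}$. We call its elements \textbf{dual words}.
\end{definition}

If $\mC$ is linear, then $\mS$ is the set of nonzero words of the dual code. The next result is the Lloyd condition for all the tilings~\eqref{eq:tiling} together.

\begin{proposition}\label{prop:lloyd}
Let $y\in\mS$ with $K(y)\ne0$. Then the nonzero numbers among $\kappa_1(y),\dots,\kappa_t(y)$ have a common value $\kappa$, and
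\begin{equation}\label{eq:lloyd}
[\kappa]\ \text{ divides }\ M+q^{\kappa-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\kappa_i=\kappa_i(y)$. Choose $j$ with $\kappa_j\ge1$ and a point $p\subseteq K(y)$ in block $j$. By~\eqref{eq:tiling} we have $\widehat{\mC}(y)\widehat{A_p}(y)=0$, so $\widehat{A_p}(y)=0$.

We may view $\chi_y$ as a character of $\X/\X(p)$. The ball of radius one in this quotient is a union of $N$ subgroups of order $Q$, one for each point, and any two of them meet only in $0$. The character is trivial on exactly
\[
h=[\kappa_j-1]+\sum_{i\ne j}[\kappa_i]=\sum_{i}[\kappa_i]-q^{\kappa_j-1}
\]
of these subgroups. Hence
\[
\widehat{A_p}(y)=Q\bigl(1+h(Q-1)-(N-h)\bigr)=Q(1-N+Qh),
\]
and so $h=M$. We obtain
\[
\sum_i[\kappa_i]=M+q^{\kappa_j-1}\qquad\text{for every $j$ with }\kappa_j\ge1.
\]
The left-hand side does not depend on $j$, so the nonzero $\kappa_j$ are all equal to some $\kappa$. The left-hand side is then a multiple of $[\kappa]$.
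\end{proof}

We call $\kappa$ the \textbf{type} of $y$, and we say that $\kappa$ \textbf{occurs} if some dual word has type $\kappa$. We now show that certain types have to occur.

\begin{lemma}\label{lem:occur}
Suppose that type $n$ does not occur. Then $r\le n-1$. If moreover $r=n-1$, then each of the types $1,\dots,n-1$ occurs.
\end{lemma}

\begin{proof}
Put $w(y)=|\widehat{\mC}(y)|^2/(|\mC||\X|)$. By Parseval's identity, $w$ is a probability distribution on $\mS\cup\{0\}$, and $w(0)=Q^{-r-1}$. Averaging~\eqref{eq:poisson} over $x\in\mC$ gives
\begin{equation}\label{eq:avg}
Q^{\dim U}\sum_{y\,:\,U\subseteq K(y)}w(y)=\frac1{|\mC|}\sum_{c\in\mC}|\mC\cap(c+\X(U))|\ \ge\ 1.
\end{equation}
Take $U=(\F_q^n,0,\dots,0)$. Since type $n$ does not occur, only $y=0$ contributes to the left-hand side. Thus $Q^{n-r-1}\ge1$, that is, $r\le n-1$.

Suppose that $r=n-1$. Then~\eqref{eq:avg} is an equality for this $U$, so no two codewords differ in the first block only. Consequently~\eqref{eq:avg} is an equality for every support contained in the first block. In other words, if $y$ has distribution $w$, then $K_1(y)$ contains a given subspace $W\le\F_q^n$ with probability $Q^{-\dim W}$.

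The left kernel of a uniformly random $n\times m$ matrix has the same property. By downward induction on $W$, these probabilities determine the distribution of a random subspace. So $K_1(y)$ is distributed as that left kernel. As $n\le m$, each dimension $1,\dots,n-1$ has positive probability, and these dimensions can only come from $y\ne0$.
\end{proof}

The equality of the kernel dimensions also has a consequence around each codeword. For $c\in\mC$ and a support $U$ of dimension four, let $a_c(U)$ be the number of codewords $c'\ne c$ with $c'-c\in\X(U)$. As $d(\mC)\ge4$, each of them has $\supp(c'-c)=U$.

\begin{proposition}\label{prop:local}
Let $c\in\mC$, let $\ell$ be a line in the first block, and let $p$ be a point in a block $i\ne1$. Then
\[
\sum_{\ell'\supseteq p}a_c(\ell+\ell')=Q-1+q\sum_{\Pi\supseteq\ell}a_c(\Pi+p),
\]
where $\ell'$ runs over the lines through $p$ and $\Pi$ over the planes through $\ell$.
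\end{proposition}

\begin{proof}
Let $I_U(y)$ be $1$ if $U\subseteq K(y)$ and $0$ otherwise. Consider
\[
\varphi=I_{\ell+p}+q\sum_{\Pi\supseteq\ell}I_{\Pi+p}-\sum_{\ell'\supseteq p}I_{\ell+\ell'}.
\]
If $\ell+p\not\subseteq K(y)$, then $\varphi(y)=0$. Otherwise
\[
\varphi(y)=1+q[\kappa_1(y)-2]-[\kappa_i(y)-1]=[\kappa_1(y)-1]-[\kappa_i(y)-1].
\]
By Proposition~\ref{prop:lloyd}, $\varphi$ therefore vanishes on $\mS$. It also vanishes at $y=0$. Thus $\sum_y\varphi(y)\widehat{\mC}(y)\overline{\chi_y(c)}=0$.

Multiply this identity by $Q^4/|\X|$ and apply~\eqref{eq:poisson}. The coset $c+\X(\ell+p)$ contains no codeword other than $c$, so we get
\[
Q+q\sum_{\Pi\supseteq\ell}\bigl(1+a_c(\Pi+p)\bigr)-\sum_{\ell'\supseteq p}\bigl(1+a_c(\ell+\ell')\bigr)=0.
\]
There are $[n-2]$ planes $\Pi$ and $[n-1]=1+q[n-2]$ lines $\ell'$. The claim follows.
\end{proof}

\section{Arithmetic Restrictions}\label{sec:arith}

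In this section we combine~\eqref{eq:length} and~\eqref{eq:lloyd}. We repeatedly use the congruence $q^k\equiv1\pmod{[k]}$.

\begin{lemma}\label{lem:typen}
Type $n$ does not occur.
\end{lemma}

\begin{proof}
Otherwise $M\equiv-q^{n-1}\pmod{[n]}$ by~\eqref{eq:lloyd}. On the other hand, \eqref{eq:length} says that $QM+1+q^{n-1}\equiv0\pmod{[n]}$. Hence $Qq^{n-1}\equiv1+q^{n-1}$, and multiplying by $q$ gives $Q\equiv q+1\pmod{[n]}$.

Now $Q\equiv q^i\pmod{[n]}$ for some $0\le i\le n-1$. Both $q^i$ and $q+1$ lie between $1$ and $[n]$, so $q^i=q+1$. This is impossible.
\end{proof}

The following fact about digits is well known, and we include its short proof.

\begin{lemma}\label{lem:digits}
If $[n]$ divides a sum of $s\ge1$ terms of the form $q^i$ with $i\ge0$, then $s\ge n$.
\end{lemma}

\begin{proof}
Reduce all exponents modulo $n$. As long as some power $q^i$ appears at least $q$ times, replace $q$ copies of it by $q^{i+1}$, again reducing the exponent modulo $n$. This preserves the sum modulo $[n]$ and decreases the number of terms.

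We end with the base $q$ expansion of a multiple of $[n]$ between $1$ and $q^n-1$. Such a multiple is $b[n]$ with $1\le b\le q-1$. All its $n$ digits equal $b$, so at least $n$ terms remain.
\end{proof}

\begin{proposition}\label{prop:reduction}
One of the following holds:
\begin{enumerate}
\item[(i)] $n=3$ and $r=2$;
\item[(ii)] $q=2$, $n=5$, $r=4$, and $m$ is an odd multiple of $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:occur} and~\ref{lem:typen} give $r\le n-1$. The right-hand side of~\eqref{eq:length} is a sum of $r+1$ powers of $q$, so Lemma~\ref{lem:digits} gives $r\ge n-1$. Hence $r=n-1$. As $r\ge2$, either (i) holds or $n\ge4$.

Suppose that $n\ge4$ and put $\kappa=n-2$. By Lemma~\ref{lem:occur}, type $\kappa$ occurs. Thus $[\kappa]$ divides $M+q^{\kappa-1}$, where
\[
M=\sum_{i=0}^{\kappa-1}q^{mi}.
\]
Let $g=\gcd(m,\kappa)$ and $D=[\kappa]/[g]=\sum_{j=0}^{\kappa/g-1}q^{gj}$. Modulo $\kappa$, the exponents $mi$ run $g$ times through the multiples of $g$. So $M\equiv gD\pmod{[\kappa]}$, and in particular $D$ divides $M$. Then $D$ divides $q^{\kappa-1}$. Since $D\equiv1\pmod q$, this forces $D=1$, which means that $\kappa$ divides $m$.

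It follows that $M\equiv\kappa\pmod{[\kappa]}$, so $[\kappa]$ divides $\kappa+q^{\kappa-1}$. This number is positive and less than $2[\kappa]$. Hence it equals $[\kappa]$, that is,
\[
\kappa=[\kappa-1].
\]
This fails for $\kappa=2$. It also fails for $\kappa\ge4$, because then $[\kappa-1]\ge2^{\kappa-1}-1>\kappa$. So $\kappa=3$ and $q=2$. Thus $n=5$, $r=4$ and $3\mid m$.

Finally, type $2$ occurs as well, so $3$ divides $M+2=Q^2+Q+3$. This gives $Q\equiv2\pmod3$, and therefore $m$ is odd.
\end{proof}

\section{The Two Remaining Families}\label{sec:families}

Both cases of Proposition~\ref{prop:reduction} contain infinitely many parameter sets that satisfy~\eqref{eq:length}, and also~\eqref{eq:lloyd} for all $\kappa<n$. Examples are those with $m\equiv1\pmod3$ in case (i) and those with $m\equiv21\pmod{60}$ in case (ii). A further argument is needed in each case.

\subsection{The case \texorpdfstring{$n=3$}{n=3}}

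\begin{proposition}\label{prop:three}
Case \textnormal{(i)} of Proposition~\ref{prop:reduction} is impossible.
\end{proposition}

\begin{proof}
In this case $|\mC|=|\X|/Q^3$ and
\[
t[3]=Q+1+q^2,\qquad (t-1)[3]=Q-q.
\]
Let $R$ be the set of words at distance at least two from every codeword. Then
\begin{equation}\label{eq:R}
|R|=|\mC|\bigl(Q^3-1-(Q-1)t[3]\bigr)=|\mC|(Q-1)(Q-q)(Q+q).
\end{equation}
Since $d(\mC)\ge4$, every word at distance exactly two from some codeword lies in $R$.

Let $x\in R$, $c\in\mC$, and let $p$ be a point. Then $x-c\in A_p$ if and only if $\srk(x-c)=2$ and $p\subseteq\supp(x-c)$. By~\eqref{eq:tiling}, the supports of the differences $x-c$ of weight two therefore partition the set of all $t[3]$ points. Each of these supports either is a line, containing $q+1$ points, or contains exactly two points.

Let $b(x)$ be the number of lines in this partition. The number $t[3]=Q+1+q^2$ is odd, so $b(x)$ is odd. Any two lines in the same block meet, because $n=3$. Hence
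\begin{equation}\label{eq:b}
1\le b(x)\le t\qquad(x\in R).
\end{equation}

We compute two moments of $b$. There are $[3](Q-1)(Q-q)$ matrices of rank two in $\F_q^{3\times m}$, so
\begin{equation}\label{eq:m1}
\sum_{x\in R}b(x)=|\mC|\,t[3](Q-1)(Q-q).
\end{equation}

Next, $\sum_{x\in R}b(x)(b(x)-1)$ counts the triples $(x,c,c')$ for which $\supp(x-c)$ and $\supp(x-c')$ are lines in different blocks. In such a triple, $\supp(c'-c)$ is a sum of two lines in different blocks. Conversely, each ordered pair $(c,c')$ with this property belongs to exactly two triples.

Since $|\mC|=|\X|/Q^3$, every coset of $\X(U)$ with $\dim U=3$ contains exactly one codeword. So $a_c(U)=Q-1$ for every support $U$ of dimension four. Each block has $[3]$ lines, and we obtain
\begin{equation}\label{eq:m2}
\sum_{x\in R}b(x)(b(x)-1)=2|\mC|\binom t2[3]^2(Q-1)=|\mC|\,t[3](Q-1)(Q-q).
\end{equation}

From \eqref{eq:R}, \eqref{eq:m1} and \eqref{eq:m2} we get
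\[
\sum_{x\in R}(b(x)-1)^2=|R|,\qquad \sum_{x\in R}(b(x)-1)=\frac{q^2-q+1}{Q+q}\,|R|.
\]
By~\eqref{eq:b} we have $(b(x)-1)^2\le(t-1)(b(x)-1)$ for all $x\in R$. Therefore
\[
1\le(t-1)\,\frac{q^2-q+1}{Q+q}=\frac{Q-q}{Q+q}\cdot\frac{q^2-q+1}{q^2+q+1}<1,
\]
a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$q=2$, $n=5$}{q=2, n=5}}

\begin{proposition}\label{prop:five}
Case \textnormal{(ii)} of Proposition~\ref{prop:reduction} is impossible.
\end{proposition}

\begin{proof}
Here $m$ is an odd multiple of $3$ and $m\ge5$. So $Q\ge512$ and $Q\equiv2\pmod3$. Fix a codeword $c$ and a line $\ell$ in the first block.

Let $i\ne1$, and sum the identity of Proposition~\ref{prop:local} over the $31$ points $p$ of block $i$. Each line contains three points, so
\[
3\sum_{\ell'\text{ in block }i}a_c(\ell+\ell')=31(Q-1)+2\sum_{\Pi\supseteq\ell}\ \sum_{p\text{ in block }i}a_c(\Pi+p).
\]
As $31(Q-1)$ is not divisible by $3$, the double sum on the right is at least one. Adding over $i=2,\dots,t$ gives
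\begin{equation}\label{eq:lower}
\sum_{\Pi\supseteq\ell}\ \sum_{p\text{ outside block }1}a_c(\Pi+p)\ \ge\ t-1.
\end{equation}

Now fix a plane $\Pi\supseteq\ell$ and a point $p_0\subseteq\Pi$. The inner sum in~\eqref{eq:lower} counts the codewords $c'$ for which $c'-c$ has support $\Pi$ in the first block and weight one in the other blocks together. Suppose that the first blocks of two such codewords agree modulo $\X(p_0)$. Then the two codewords are at distance at most three, so they coincide. The inner sum is therefore at most $|\X(\Pi)/\X(p_0)|=Q^2$.

There are seven planes through $\ell$, so $t-1\le7Q^2$. On the other hand, \eqref{eq:length} gives
\[
31(t-1)=Q^3+Q^2+Q-14>Q^3.
\]
Thus $Q<217$, which contradicts $Q\ge512$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An extended perfect code with $n\ge2$ falls under one of the two cases of Proposition~\ref{prop:reduction}. These are excluded by Propositions~\ref{prop:three} and~\ref{prop:five}.
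\end{proof}

Table~\ref{tab:ex} lists some parameter sets that satisfy~\eqref{eq:length}, with the step of the proof that excludes each of them.

\begin{table}[ht]
\centering
\begin{tabular}{|cccc|c|l|}
\hline
$q$ & $n$ & $m$ & $r$ & $t$ & Excluded by\\
\hline
2 & 2 & 2 & 4 & 29 & Lemmas~\ref{lem:occur} and~\ref{lem:typen}\\
2 & 2 & 3 & 3 & 25 & Lemmas~\ref{lem:occur} and~\ref{lem:typen}\\
3 & 2 & 3 & 3 & 190 & Lemmas~\ref{lem:occur} and~\ref{lem:typen}\\
2 & 3 & 3 & 3 & 11 & Lemmas~\ref{lem:occur} and~\ref{lem:typen}\\
2 & 4 & 5 & 3 & 71 & Proposition~\ref{prop:reduction}\\
2 & 3 & 4 & 2 & 3 & Proposition~\ref{prop:three}\\
2 & 5 & 21 & 4 & $(2^{63}+2^{42}+2^{21}+17)/31$ & Proposition~\ref{prop:five}\\
\hline
\end{tabular}
\caption{Parameters for which the Projective Sphere-Packing bound is an integer that no code attains.}
\label{tab:ex}
\end{table}

\section{MSRD Codes and Larger Distances}\label{sec:app}

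A code meeting the Singleton bound is called \textbf{MSRD}. For such a code of distance four, Theorem~\ref{thm:known} gives $t[n]\le Q+q^{n-1}+1$. Our main result removes the case of equality.

\begin{corollary}
Let $2\le n\le m$. If $\X$ contains an MSRD code of distance four, linear or not, then $t[n]\le Q+q^{n-1}$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:known} and~\ref{thm:main} we have $Q(1+(Q-1)N)<Q^3$. Hence $N\le Q$.
\end{proof}

This lowers the resulting bound on $t$ by one when $n=3$ and $m\equiv1\pmod3$. For example, $(\F_2^{3\times4})^3$ contains no MSRD code of distance four.

We finish with larger even distances. Call $\mC$ \textbf{extended $e$-perfect} if $d(\mC)\ge2e+2$ and the sets $c+B_e+\X(p)$, $c\in\mC$, partition $\X$ for some point $p$. As before, they then partition $\X$ for every $p$. For $e\ge2$ the eigenvalue condition is no longer linear, and we do not have a classification. A direct argument does bound the number of blocks.

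\begin{proposition}
Let $2\le n\le m$ and $e\ge2$. If $\X$ contains an extended $e$-perfect code, then $t\le eQ^6$.
\end{proposition}

\begin{proof}
We may assume that $0\in\mC$ and $t>e$. Write $x\preceq c$ if $\srk(x)+\srk(c-x)=\srk(c)$. This relation holds if and only if it holds in each block, and it is transitive.

Let $x$ have weight $e+1$ and let $p\not\subseteq\supp(x)$ be a point. Some codeword $c$ lies in $x+\X(p)+B_e$, and $c\ne0$. Since $\srk(c)\ge2e+2$, we must have $\srk(c)=2e+2$. Moreover, there is $u\in\X(p)$ with $\srk(x+u)=e+2$ and $x+u\preceq c$.

Fix a line $\ell=p_0+p_1$ in the first block and a point $p_2$ in the second. Fix also a word $\beta$ with rank one in each of the blocks $3,\dots,e$ and zero elsewhere. For each $i>e$ fix a word $z_i$ of weight one in block $i$.

Let $i>e$. Apply the previous paragraph to $x=h_0+v+\beta+z_i$ and $p=p_1$, for all nonzero $h_0\in\X(p_0)$ and $v\in\X(p_2)$. This gives $(Q-1)^2$ distinct pairs $(h,v)$ such that $\supp(h)=\ell$ and $h+v+\beta+z_i\preceq c$ for some codeword $c$ of weight $2e+2$.

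Only $(Q-1)(Q-q)$ words have support $\ell$. So two of the pairs have the form $(h,v)$ and $(h,v')$ with $v\ne v'$. Their codewords are at distance at most $2e+1$, so they are the same codeword $c$. Since $v\preceq c$ and $v'\preceq c$, the second block of $c$ has rank at least two. Hence there is a word $y$ of weight two in the second block with $h+y+\beta\preceq c$. The difference $c-(h+y+\beta)$ has weight $e$ and is nonzero in block $i$.

The pair $(h,y)$ determines $c$, because $c$ is at distance $e$ from $h+y+\beta$. So each pair $(h,y)$ arises for at most $e$ indices $i$. There are at most $Q^2-1$ choices for $h$ and at most $q^{2n}Q^2\le Q^4$ choices for $y$. Thus $t-e\le e(Q^2-1)Q^4$, which gives the claim.
\end{proof}

\end{document}
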